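\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\title[Residual entropy of the multichannel Anderson model]{The residual entropy of the multichannel Anderson model in the limit of large degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Affleck and Ludwig predicted that an overscreened quantum impurity has a universal, non-integer ground state degeneracy. We prove this prediction for the $SU(N)\times SU(K)$ Anderson model in the limit of large $N$ and $K$. The coupling and the impurity levels are arbitrary, and so is the band, provided that its hybridization density is positive and H\"older continuous at the Fermi level. The limit is governed by the equations of the non-crossing approximation. We show that their solution obeys the power laws found by M\"uller-Hartmann for a flat band, that it converges at low temperature to the conformal scaling form, and that its partition function has an explicit universal limit.
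\end{abstract}

\maketitle

\section{Introduction}

Nozi\`eres and Blandin \cite{NB} discovered that a magnetic impurity coupled to several channels of conduction electrons need not become a Fermi liquid at low temperature. The Bethe ansatz \cite{AD,Ts} later indicated that such an impurity keeps a residual entropy which is not the logarithm of an integer, and Affleck and Ludwig \cite{AL} explained this by boundary conformal field theory. For an $SU(N)$ impurity in the fundamental representation and $K$ channels, the prediction \cite{PGKS,JAZ,BA} is that the impurity partition function behaves like $g_{N,K}e^{-\beta E_0}$ at large inverse temperature $\beta$, where
\begin{equation}\label{AL}
g_{N,K}=\frac{\sin\left(\pi N/(N+K)\right)}{\sin\left(\pi/(N+K)\right)}.
\end{equation}
This number should depend neither on the band nor on the strength of the coupling. The Bethe ansatz derivations use a linear dispersion relation and the string hypothesis, while the conformal derivation postulates the low energy boundary condition. There are rigorous results on the Kondo effect in hierarchical models \cite{BGJ}, but we know of no proof of \eqref{AL} which starts from a Hamiltonian.

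Cox and Ruckenstein \cite{CR} observed that, for $N$ and $K$ large and proportional, the multichannel Anderson model is described by two coupled nonlinear integral equations. These are the equations of the non-crossing approximation (NCA), which is also widely used at fixed $N$ and $K$ (see \cite{Bi}). At zero temperature and for a wide flat band they reduce to ordinary differential equations. In this way Kuramoto and Kojima \cite{KK} and M\"uller-Hartmann \cite{MH} found that their solution has power law singularities at a threshold. At positive temperature no such reduction is available. Parcollet, Georges, Kotliar and Sengupta \cite{PGKS}, working with representations whose size is proportional to $N$, found a conformally covariant solution of the low frequency form of the analogous equations and computed the entropy from it. That the true solution approaches the conformal one is an ansatz, supported by numerical evidence.

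In this paper we prove that the solution of the NCA equations has the conformal low temperature limit, for a general band and at every coupling, and we compute the limit of its partition function. As a consequence we obtain \eqref{AL} for the Anderson Hamiltonian, asymptotically for large $N$ and $K$. We do not treat the Hamiltonian at fixed $N$ and $K$. Two observations drive the proof. First, the equations are order preserving, so that superadditive perturbations of the conformal form are barriers for them. Second, the partition function can be expanded around the face of a planar diagram which contains the centre of the thermal circle. This expansion involves only times up to $\beta/2$, where the barriers apply, and its limit can be evaluated by a M\"obius change of variables.

Section 2 describes the model and derives the NCA equations. Section 3 deals with zero temperature, and Section 4 contains the main results.

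\section{The impurity model and the non-crossing equations}

\subsection{The multichannel Anderson model}
Fix integers $N,K\ge1$ and put $M=N+K$. A finite bath consists of energies $\varepsilon_l\in\mathbb R$, couplings $v_l\in\mathbb R$ and fermionic annihilation operators $c_{l\sigma\nu}$, where $1\le\sigma\le N$ and $1\le\nu\le K$. Let
$$
H_0=\sum_{l,\sigma,\nu}\varepsilon_l\,c^*_{l\sigma\nu}c_{l\sigma\nu},\qquad c_{\sigma\nu}=\sum_lv_l\,c_{l\sigma\nu}.
$$
The impurity has state space $\mathbb C^N\oplus\mathbb C^K$, with basis vectors $|\sigma\rangle$ and $|\nu\rangle$. We denote by $\Pi_1,\Pi_2$ the projections onto the two summands. For $e_1,e_2\in\mathbb R$, the Hamiltonian is
$$
H=H_0+e_1\Pi_1+e_2\Pi_2+\frac1{\sqrt M}\sum_{\sigma,\nu}\left(|\sigma\rangle\langle\nu|\otimes c_{\sigma\nu}+|\nu\rangle\langle\sigma|\otimes c^*_{\sigma\nu}\right).
$$
The impurity partition function is
$$
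\mathcal Z_{N,K}(\beta)={\rm Tr}\,e^{-\beta H}/{\rm Tr}\,e^{-\beta H_0},
$$
the second trace being taken over the bath alone. Formula \eqref{dyson} below shows that it depends on the bath only through the {\em hybridization measure} $\rho=\sum_lv_l^2\delta_{\varepsilon_l}$. It also shows that $\mathcal Z_{N,K}(\beta)$ converges when these measures converge weakly on a compact interval. This defines $\mathcal Z_{N,K}(\beta)$ for every finite positive measure $\rho$ with compact support.

Throughout, $j\in\{1,2\}$ and $j'=3-j$. Let $m=\rho(\mathbb R)$, let $\rho_1=\rho$, and let $\rho_2$ be the image of $\rho$ under $\varepsilon\mapsto-\varepsilon$. Define
$$
\Delta_j^\beta(t)=\int_{\mathbb R}\frac{e^{-t\varepsilon}}{1+e^{-\beta\varepsilon}}\,d\rho_j(\varepsilon)\quad(0\le t\le\beta),\qquad
\Delta_j^\infty(t)=\int_{(0,\infty)}e^{-t\varepsilon}\,d\rho_j(\varepsilon)\quad(t\ge0).
$$
These functions are continuous, with values in $[0,m]$. For finite $\beta$ we have
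\begin{equation}\label{KMS}
\Delta_2^\beta(t)=\Delta_1^\beta(\beta-t).
\end{equation}

\subsection{Non-crossing diagrams}
Let $n_1,n_2>0$ and $0<\beta\le\infty$. We write $(f*g)(t)=\int_0^tf(u)g(t-u)\,du$. The NCA equations for the two {\em propagators} $A_1^\beta,A_2^\beta$ are
\begin{equation}\label{NCA}
(A_j^\beta)'=-e_jA_j^\beta+\Sigma_j^\beta*A_j^\beta,\qquad
\Sigma_j^\beta=n_{j'}\Delta_j^\beta A_{j'}^\beta,\qquad A_j^\beta(0)=1.
\end{equation}
For finite $\beta$, the NCA partition function is
$$
Z_\beta=n_1A_1^\beta(\beta)+n_2A_2^\beta(\beta).
$$

The solution of \eqref{NCA} is a sum over diagrams. A diagram on $[0,t]$ is a finite family of non-crossing chords with distinct endpoints in this interval. Give the outer face the colour $j$, and colour the other faces by $1$ and $2$ so that the colour changes across each chord. The weight of the diagram is the product of
\begin{enumerate}
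\item[(a)] a factor $n_i$ for each inner face of colour $i$;
\item[(b)] a factor $e^{-e_i\ell}$ for each segment of $[0,t]$, of length $\ell$, which borders a face of colour $i$;
\item[(c)] a factor $\Delta_i^\beta(u)$ for each chord which spans a length $u$ and has a face of colour $i$ on its outer side.
\end{enumerate}
Let $A_j^\beta(t)$ be the total weight, the endpoints being integrated with respect to Lebesgue measure. There are at most $4^k$ non-crossing pairings of $2k$ points, and the endpoints range over a simplex of volume $t^{2k}/(2k)!$. Thus the sum converges, and $0<A_j^\beta(t)\le e^{Ct}$ for some constant $C$. Listing the outermost chords gives
\begin{equation}\label{outer}
A_j^\beta=\sum_{i=0}^\infty A_j^\circ*(\Sigma_j^\beta*A_j^\circ)^{*i},\qquad A_j^\circ(t)=e^{-e_jt},
\end{equation}
which implies \eqref{NCA}. By Gronwall's inequality there is no other solution.

When $t=\beta<\infty$, we may close $[0,\beta]$ into a circle, draw the chords as straight segments in the disc which it bounds, and attach the factor $n_j$ to the outer face as well. The weight of a chord is then $\Delta_i^\beta(u)$, where $i$ is the colour of either adjacent face and $u$ is the length of the arc on the side opposite to that face. By \eqref{KMS}, the two choices agree. Hence $Z_\beta$ is the total weight of all coloured diagrams on a circle of length $\beta$, and no face plays a special role in it.

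\subsection{The limit of large degeneracy}
The following is a quantitative form of the observation made in \cite{CR}. Its proof is the usual genus expansion.

\begin{prop}\label{largeN}
Let $n_1=N/M$ and $n_2=K/M$. Then
$$
\left|M^{-1}\mathcal Z_{N,K}(\beta)-Z_\beta\right|\le2M^{-2}\exp\left(\beta\max_j|e_j|+m\beta^2\right).
$$
\end{prop}

\begin{proof}
Expand $e^{-\beta H}$ in powers of the coupling. The coupling exchanges the ranges of $\Pi_1$ and $\Pi_2$, so only even orders $2k$ contribute to the trace, and creation and annihilation operators alternate. In the thermal state of $H_0$ we have, for $t>t'$,
$$
\langle c_{\sigma\nu}(t)c^*_{\sigma\nu}(t')\rangle=\Delta_1^\beta(t-t'),\qquad
\langle c^*_{\sigma\nu}(t)c_{\sigma\nu}(t')\rangle=\Delta_2^\beta(t-t'),
$$
and all other contractions vanish. Wick's theorem gives
\begin{equation}\label{dyson}
\mathcal Z_{N,K}(\beta)=\sum_{j,k}M^{-k}\int_{0<t_1<\dots<t_{2k}<\beta}e^{-e_1\ell_1-e_2\ell_2}\sum_{\mathcal P}(-1)^{{\rm cr}(\mathcal P)}N^{f_1}K^{f_2}\prod_{\mathcal P}\Delta^\beta\,dt.
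\end{equation}
Here $\Pi_j$ is the initial block and $\ell_i$ is the time spent in the block $\Pi_i$. The inner sum runs over the $k!$ pairings of creation with annihilation operators, ${\rm cr}(\mathcal P)$ is the number of crossings, and the last factor is the product of the $k$ contractions. Finally, $f_1$ and $f_2$ count the free indices of the two kinds. They are the numbers of faces of each colour in the oriented ribbon graph with one vertex defined by $\mathcal P$.

By Euler's formula, $f_1+f_2=k+1$ if $\mathcal P$ is non-crossing, and $f_1+f_2\le k-1$ otherwise. The non-crossing terms add up to $MZ_\beta$. The others are bounded in total by
$$
2M^{-1}e^{\beta\max|e_j|}\sum_k\frac{k!\,(m\beta^2)^k}{(2k)!},
$$
and $k!/(2k)!\le1/k!$. The estimate passes to weak limits of $\rho$.
\end{proof}

From now on we study \eqref{NCA} for arbitrary $n_1,n_2>0$ and $e_1,e_2\in\mathbb R$. Our only assumption is that the bath is metallic: there are $\gamma>0$ and $\eta\in(0,1)$ such that, near zero, $\rho$ has a density satisfying
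\begin{equation}\label{metal}
\frac{d\rho}{d\varepsilon}=\gamma+O(|\varepsilon|^\eta).
\end{equation}
We set
$$
\alpha_j=\frac{n_{j'}}{n_1+n_2},
$$
so that $\alpha_1+\alpha_2=1$. The letters $C,c$ denote positive constants which do not depend on $\beta$.

\section{At zero temperature the propagators obey power laws}

We write $A_j,\Sigma_j,\Delta_j$ for the functions corresponding to $\beta=\infty$. It follows from \eqref{metal} that, for all $t\ge0$,
\begin{equation}\label{Delta}
\frac c{1+t}\le\Delta_j(t)\le\frac C{1+t},\qquad|t\Delta_j(t)-\gamma|\le C(1+t)^{-\eta}.
\end{equation}
Define $A_j^{(0)}=0$ and $\Sigma_j^{(k)}=n_{j'}\Delta_jA_{j'}^{(k)}$, and let $A_j^{(k+1)}$ be the right hand side of \eqref{outer} with $\Sigma_j^{(k)}$ in place of $\Sigma_j^\beta$. This is the weight of the diagrams in which at most $k$ chords are nested, so $A_j^{(k)}$ increases to $A_j$.

\begin{lem}\label{spectral}
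There are probability measures $\mu_1,\mu_2$, with supports bounded from below, such that $A_j(t)=\int e^{-tE}\,d\mu_j(E)$.
\end{lem}

\begin{proof}
Suppose that $\Sigma_j^{(k)}(t)=\int e^{-tE}d\lambda(E)$ for a finite positive measure $\lambda$ with compact support. This holds for $k=0$. For large $x$, the Laplace transform of $A_j^{(k+1)}$ is
$$
\left(x+e_j-\int\frac{d\lambda(E)}{x+E}\right)^{-1}.
$$
By the Schur complement formula, this is the upper left entry of $(x+T)^{-1}$, where $T$ is the bounded selfadjoint operator on $\mathbb C\oplus L^2(\lambda)$ given by
$$
T(\zeta,f)=\left(e_j\zeta+{\textstyle\int}f\,d\lambda,\ \zeta+Ef\right).
$$
Thus $A_j^{(k+1)}$ is the Laplace transform of a compactly supported probability measure. Multiplication by $\Delta_{j'}$ amounts to convolving this measure with a positive one, so the induction continues. Since $A_j^{(k)}(t)\le e^{Ct}$, all these probability measures are supported in $[-C,\infty)$. The continuity theorem for Laplace transforms concludes the proof.
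\end{proof}

We call
$$
E_0=\min\left({\rm supp}\,\mu_1\cup{\rm supp}\,\mu_2\right)
$$
the {\em threshold}. Replacing $e_1,e_2$ by $e_1-E_0,e_2-E_0$ multiplies $A_j^\beta(t)$ by $e^{E_0t}$, for every $\beta$. In the proofs we may therefore assume that $E_0=0$.

For a wide flat band, it is shown in \cite{KK,MH,CR} that the reciprocals of the Laplace transforms of $A_1,A_2$ solve a system of two differential equations, from which the exponents can be read. For a general band we use an approximate version of that system.

\begin{thm}\label{zero}
There are constants $a_1,a_2>0$ such that
\begin{equation}\label{power}
e^{E_0t}A_j(t)\sim a_jt^{\alpha_j-1}\quad(t\to\infty),\qquad
a_1a_2=\frac{\sin\pi\alpha_1}{\pi\gamma(n_1+n_2)}.
\end{equation}
\end{thm}

\begin{proof}
Let $E_0=0$, so that $A_j$ is nonincreasing and bounded by one. Denote Laplace transforms by a hat, and put $u_j=1/\hat A_j$. This is a positive increasing function on $(0,\infty)$. By \eqref{NCA},
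\begin{gather}
u_j(x)=x+e_j-\hat\Sigma_j(x),\qquad\hat\Sigma_j(x)=n_{j'}\int_{(0,\infty)}\hat A_{j'}(x+\varepsilon)\,d\rho_j(\varepsilon),\label{u}\\
u_j'(x)=1+n_{j'}\int_0^\infty t\Delta_j(t)A_{j'}(t)e^{-xt}\,dt.\label{uprime}
\end{gather}

We show first that $u_1(0+)=u_2(0+)=0$. Assume that both limits are positive, that is, that $\hat A_1(0)$ and $\hat A_2(0)$ are finite. We claim that, for some $\delta>0$,
\begin{equation}\label{beyond}
\hat A_j^{(k)}(-\delta)\le2\hat A_j(0)\quad\text{for all }k\text{ and }j.
\end{equation}
This is clear for $k=0$. If it holds for $k$, then the inequality $e^{\delta t}-1\le\delta te^{\delta t}$ and the boundedness of $t\Delta_j(t)$ give
$$
\hat\Sigma_j^{(k)}(-\delta)\le\hat\Sigma_j(0)+C\delta\hat A_{j'}^{(k)}(-\delta)\le\hat\Sigma_j(0)+2C\delta\hat A_{j'}(0).
$$
Hence $-\delta+e_j-\hat\Sigma_j^{(k)}(-\delta)\ge u_j(0+)/2$, provided that $\delta$ is small enough, independently of $k$. Summing the geometric series which defines $\hat A_j^{(k+1)}(-\delta)$ yields \eqref{beyond} for $k+1$. By monotone convergence, both $\hat A_j(-\delta)$ are finite. This contradicts $E_0=0$.

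Assume next that $u_j(0+)=0<u_{j'}(0+)$. Then $u_j'$ is bounded, by \eqref{uprime}, and so $\hat A_j(x)\ge c/x$. Now \eqref{metal} and \eqref{u} imply that $\hat\Sigma_{j'}(x)\to\infty$ as $x\downarrow0$. This contradicts the positivity of $u_{j'}$. Thus both limits vanish.

By \eqref{Delta} and \eqref{uprime}, for any $R\ge1$ we have
$$
|u_j'(x)-n_{j'}\gamma\hat A_{j'}(x)|\le C\left(R+R^{-\eta}\hat A_{j'}(x)\right).
$$
For small $x$ we may choose $R=\hat A_{j'}(x)^{1/2}$, and we obtain
\begin{equation}\label{ODE}
u_j'u_{j'}=n_{j'}\gamma+O\left(u_{j'}^{\eta/2}\right).
\end{equation}
Adding these two relations and integrating gives $u_1u_2\sim\gamma(n_1+n_2)x$. Dividing \eqref{ODE} by $u_1u_2$, we see that $xu_j'/u_j\to\alpha_j$. In particular $u_j(x)\le x^{\alpha_j/2}$ for small $x$, so the error in \eqref{ODE} is $O(x^\kappa)$ for some $\kappa>0$. Repeating the last two steps gives $xu_j'/u_j=\alpha_j+O(x^\kappa)$. Therefore
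$$
u_j(x)\sim c_jx^{\alpha_j},\qquad c_j>0,\qquad c_1c_2=\gamma(n_1+n_2).
$$
Since $A_j$ is monotone, Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give $A_j(t)\sim t^{\alpha_j-1}/(c_j\Gamma(\alpha_j))$. It remains to note that $\Gamma(\alpha_1)\Gamma(\alpha_2)=\pi/\sin\pi\alpha_1$.
\end{proof}

\begin{remark}\label{rem:zero}
{\rm\
\begin{enumerate}
\item A second application of Karamata's theorem shows that
$$
\mu_j([E_0,E_0+x])\sim a_jx^{1-\alpha_j}/\Gamma(2-\alpha_j).
$$
Thus the two measures have the same threshold, however far apart $e_1$ and $e_2$ are, and neither has an atom there.
\item Let $E_0=0$ and $b_j=n_{j'}\gamma a_{j'}$. By \eqref{Delta} and \eqref{power},
\begin{equation}\label{Sigma}
\Sigma_j(t)\sim b_jt^{-1-\alpha_j},\qquad a_jb_j=\frac{\alpha_j\sin\pi\alpha_j}{\pi}.
\end{equation}
By continuity and positivity, $A_j(t)$ and $\Sigma_j(t)$ are comparable on all of $[0,\infty)$ to $(1+t)^{\alpha_j-1}$ and $(1+t)^{-1-\alpha_j}$, respectively.
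\end{enumerate}
}
\end{remark}

\section{The low temperature limit}

\subsection{The scaling form}
For $0\le s<1$, let
$$
S(s)=\frac{\sin\pi s}\pi,\qquad h(s)=\frac s{S(s)},\qquad h(0)=1.
$$
The conformal ansatz of \cite{PGKS} amounts, in our setting, to replacing the time $t$ by $\beta S(t/\beta)$ in the power laws of Section 3. We check this first for the bath.

\begin{lem}\label{bath}
Let $s_0<1$. Uniformly for $0\le u\le s_0\beta$, as $\beta\to\infty$,
$$
\frac{\Delta_j^\beta(u)}{\Delta_j(u)}=h(u/\beta)+O\left((1+u)\beta^{-1-\eta}\right).
$$
\end{lem}

\begin{proof}
We have $\Delta_j^\beta(u)-\Delta_j(u)=\int k\,d\rho_j$, where
$$
k(\varepsilon)=e^{-u\varepsilon}\left(\frac1{1+e^{-\beta\varepsilon}}-{\bf1}_{\varepsilon>0}\right),\qquad|k(\varepsilon)|\le e^{-(1-s_0)\beta|\varepsilon|}.
$$
By \eqref{metal}, replacing $d\rho_j$ by $\gamma\,d\varepsilon$ changes the integral by $O(\beta^{-1-\eta})$. Moreover,
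$$
\int_{\mathbb R}k\,d\varepsilon=\frac1{\beta S(u/\beta)}-\frac1u=\frac{h(u/\beta)-1}u.
$$
Now divide by $\Delta_j(u)$. Since $h(v)-1=O(v^2)$, \eqref{Delta} gives
$$
(h(u/\beta)-1)\left(\frac\gamma{u\Delta_j(u)}-1\right)=O\left(\beta^{-2}u(1+u)^{1-\eta}\right)=O\left((1+u)\beta^{-1-\eta}\right).\qedhere
$$
\end{proof}

\begin{thm}\label{scaling}
For every $s_0<1$,
$$
\lim_{\beta\to\infty}\ \sup_{0\le t\le s_0\beta}\left|\frac{A_j^\beta(t)}{A_j(t)}-h(t/\beta)^{1-\alpha_j}\right|=0.
$$
\end{thm}

\begin{proof}
Let $E_0=0$. We write $s=t/\beta$ and $v=u/\beta$. Fix $\theta$ with $0<|\theta|\le1$, and put
$$
B_j(t)=A_j(t)\,h(s)^{1-\alpha_j}e^{\theta\psi(s)},\qquad\psi(s)=s+s^{1+\eta}.
$$
Consider the relative defect
$$
D_j=\frac1{B_j}\left(B_j'+e_jB_j-(n_{j'}\Delta_j^\beta B_{j'})*B_j\right).
$$
We claim that, for $\beta$ sufficiently large,
\begin{equation}\label{barrier}
\theta D_j(t)>0\quad\text{for }0\le t\le s_0\beta,\ j\in\{1,2\}.
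\end{equation}

Let us see first why this suffices. Suppose that $\theta>0$. The functions $B_j-A_j^\beta$ vanish at zero and have positive derivatives there. If one of them vanished again in $(0,s_0\beta]$, there would be a first such time. Up to that time $B_i\ge A_i^\beta$ for both values of $i$. By \eqref{NCA} and \eqref{barrier}, the function which vanishes would have a positive derivative at that time, which is absurd. Thus $A_j^\beta\le B_j$. For $\theta<0$ the same argument gives $A_j^\beta\ge B_j$. Since $|\theta|$ is arbitrarily small, the theorem follows.

To prove \eqref{barrier}, fix $j$ and write $\alpha=\alpha_j$. For $0\le u\le t$, let
$$
p(t,u)=\frac{\Sigma_j(u)A_j(t-u)}{A_j(t)},\qquad
Q=h(v)^{1+\alpha}\left(\frac{h(s-v)}{h(s)}\right)^{1-\alpha},\qquad
\widetilde Q=\frac{\Delta_j^\beta(u)}{\Delta_j(u)h(v)}\,Q,
$$
and let $Y=\psi(s)-\psi(v)-\psi(s-v)$. Equation \eqref{NCA} at zero temperature says that $A_j'/A_j+e_j=\int_0^tp\,du$. Using this and $1-\alpha_{j'}=\alpha$, we find that $D_j=I_1+I_2+I_3+I_4$, where
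\begin{align*}
I_1&=\frac{\theta\psi'(s)}\beta+\int_0^tp\,\widetilde Q\,(1-e^{-\theta Y})\,du,&
I_2&=\frac{(1-\alpha)h'(s)}{\beta h(s)},\\
I_3&=\int_0^tp\,(Q-\widetilde Q)\,du,&
I_4&=\int_0^tp\,(1-Q)\,du.
\end{align*}
Put $w=u/t$. The function $\log h$ is even and smooth on $(-1,1)$. Together with Lemma \ref{bath}, this gives, for large $\beta$,
\begin{equation}\label{Q}
|1-Q|\le Cs^2w,\qquad|Q-\widetilde Q|\le C(1+u)\beta^{-1-\eta},\qquad\widetilde Q\ge c.
\end{equation}
Let $P_t(w)=t^{1+\alpha}p(t,tw)$ and $P(w)=b_jw^{-1-\alpha}(1-w)^{\alpha-1}$. By Remark \ref{rem:zero}(2), $P_t\to P$ pointwise on $(0,1)$ as $t\to\infty$. Moreover, for $t\ge1$ we have $P_t\le CP$ on $(0,1)$ and $P_t\ge c$ on $[1/4,3/4]$.

The sign of $D_j$ comes from $I_1$. Indeed, $\psi'\ge1$ and
$$
Y=s^{1+\eta}\left(1-w^{1+\eta}-(1-w)^{1+\eta}\right)\in[0,1].
$$
Thus $I_1$ has the sign of $\theta$, and
\begin{equation}\label{gain}
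|I_1|\ge\frac{|\theta|}\beta+c|\theta|\,s^{1+\eta}t^{-\alpha}\,{\bf1}_{t\ge1}.
\end{equation}

We estimate the other terms for $t\ge1$. We have $|I_2|\le Cs/\beta\le Cs^{1+\eta}t^{-1}$. By \eqref{Q},
$$
|I_3|\le C\beta^{-1-\eta}t^{1-\alpha}\int_0^tu^{-\alpha}(t-u)^{\alpha-1}du\le Cs^{1+\eta}t^{-\alpha-\eta}.
$$
For $I_4$ we need a cancellation, which expresses the conformal covariance of the ansatz. Note that
$$
\frac d{dv}\left(\frac{S(s-v)}{S(v)}\right)^\alpha=-\alpha S(s)S(v)^{-1-\alpha}S(s-v)^{\alpha-1}.
$$
Consequently, as $\delta\downarrow0$,
$$
\int_\delta^sv^{-1-\alpha}(s-v)^{\alpha-1}Q\,dv=\frac{s^{\alpha-1}}\alpha\left(\frac{S(s-\delta)}{S(s)S(\delta)}\right)^\alpha=\frac{s^{\alpha-1}}{\alpha\delta^\alpha}+O(\delta^{1-\alpha}).
$$
The same calculation, with the identity function in place of $S$, gives the same asymptotics when $Q$ is replaced by $1$. Subtracting, we obtain $\int_0^1P\,(1-Q)\,dw=0$. Hence
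$$
|I_4|=t^{-\alpha}\left|\int_0^1(P_t-P)(1-Q)\,dw\right|\le Cs^2t^{-\alpha}\int_0^1|P_t(w)-P(w)|\,w\,dw.
$$
The last integral does not depend on $\beta$, and it tends to zero as $t\to\infty$ by dominated convergence.

It follows that there is $t_0\ge1$, depending on $\theta$ but not on $\beta$, such that $|I_2+I_3+I_4|$ is at most the second term of \eqref{gain} for $t\ge t_0$. For $t\le t_0$ the kernel $p$ is bounded, so $I_2+I_3+I_4=O(\beta^{-1-\eta})$ by \eqref{Q}. For large $\beta$ this is less than the first term of \eqref{gain}. This proves \eqref{barrier}.
\end{proof}

\subsection{The residual entropy}
Theorem \ref{scaling} cannot be applied directly to $Z_\beta$, because the scaling form blows up at $t=\beta$. We shall instead root each diagram at its central face. This is a familiar device in the study of random triangulations of the circle \cite{Al}, and it was combined with M\"obius invariance in \cite{CW}. It leads to the following integral.

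\begin{lem}\label{integral}
Let $0<\alpha<1$ and
$$
I(\alpha)=\int\left[S(x+y)S(x'+y')\right]^{-1-\alpha}\left[S(\tfrac12-y-x')S(\tfrac12-y'-x)\right]^{\alpha-1}dx\,dy\,dx'dy',
$$
where the four variables are positive and each of $x+y$, $x'+y'$, $y+x'$, $y'+x$ is less than $1/2$. Then
$$
I(\alpha)=\frac\pi{\alpha\sin\pi\alpha}\left(\frac1\alpha-\pi\cot\pi\alpha\right).
$$
\end{lem}

\begin{proof}
All integrands below are nonnegative, so we may change the order of integration freely. The arguments of $S$ are the distances between consecutive points among $-x$, $y$, $\frac12-x'$, $\frac12+y'$ on $\mathbb R/\mathbb Z$. Apply to these points the map $\xi(s)=\tan\pi s$. It satisfies
$$
|S(s-s')|=|\xi(s)-\xi(s')|\left(\xi'(s)\xi'(s')\right)^{-1/2}.
$$
The exponents of the two factors in which a given point occurs add up to $-2$, so the derivatives of $\xi$ cancel against the Jacobian. Write the four images as $-pX$, $qY$, $Y$, $-X$. The domain becomes $0<p,q<1$, $X,Y>0$, $1<XY<1/(pq)$, and the integrand becomes
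$$
(XY)^\alpha\left[(pX+qY)(X+Y)\right]^{-1-\alpha}\left[(1-p)(1-q)\right]^{\alpha-1}dX\,dY\,dp\,dq.
$$
Use $XY$ and $z=X/Y$ as variables and integrate over $XY$. This gives
$$
I(\alpha)=\int\frac12\log\frac1{pq}\cdot\frac{z^\alpha\left[(1-p)(1-q)\right]^{\alpha-1}}{\left[(pz+q)(1+z)\right]^{1+\alpha}}\,dz\,dp\,dq.
$$
By the symmetry $(p,q,z)\mapsto(q,p,1/z)$, we may replace $\frac12\log\frac1{pq}$ by $\log\frac1q$. Next,
$$
\int_0^1\frac{(1-p)^{\alpha-1}}{(pz+q)^{1+\alpha}}\,dp=\frac1{\alpha q^\alpha(z+q)}.
$$
Substitute $z=r/(1-r)$ and $q=\tau/(1+\tau)$, and write $\log\frac1q=\int_0^1\frac{dr'}{\tau+r'}$. We obtain
$$
\alpha I(\alpha)=\int_0^1\!\!\int_0^1\!\!\int_0^\infty\frac{r^\alpha\tau^{-\alpha}\,d\tau\,dr\,dr'}{(\tau+r)(\tau+r')}
=\frac\pi{\sin\pi\alpha}\int_0^1\!\!\int_0^1\frac{(r/r')^\alpha-1}{r-r'}\,dr\,dr'.
$$
Splitting the square along its diagonal, we see that the last double integral equals
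$$
\int_0^1\frac{w^{-\alpha}-w^\alpha}{1-w}\,dw=\sum_{k=1}^\infty\left(\frac1{k-\alpha}-\frac1{k+\alpha}\right)=\frac1\alpha-\pi\cot\pi\alpha.\qedhere
$$
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{entropy}
Let $n_1,n_2>0$ and $e_1,e_2\in\mathbb R$, and let $\rho$ be a finite positive measure with compact support which satisfies \eqref{metal}. Then
$$
\lim_{\beta\to\infty}e^{\beta E_0}Z_\beta=g:=\frac{n_1+n_2}\pi\,\sin\frac{\pi n_1}{n_1+n_2}.
$$
\end{thm}

\begin{proof}
Let $E_0=0$. In almost every diagram on the circle no chord is a diameter, so that exactly one face contains the centre of the disc. A face is the central one if and only if each of its chords cuts off, on the side opposite to the face, an arc shorter than $\beta/2$.

Suppose that the central face has colour $j$. Consider one of its chords, cutting off an arc of length $u$. Summing over everything which lies behind this chord, and including the weight of the chord, gives $n_{j'}\Delta_j^\beta(u)A_{j'}^\beta(u)=\Sigma_j^\beta(u)$. Therefore
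$$
Z_\beta=n_1W_1+n_2W_2,
$$
where $W_j$ is the total weight of all families of disjoint arcs shorter than $\beta/2$. Here an arc of length $u$ has weight $\Sigma_j^\beta(u)$, and an uncovered segment of length $\ell$ has weight $e^{-e_j\ell}$.

Mark the points $0$ and $\beta/2$. No arc covers both of them. Remove the marked points, together with the arcs which cover them, if any. Two intervals remain, each of length at most $\beta/2$, and inside them the restriction on the lengths of the arcs is void. By \eqref{outer}, such an interval of length $t$ contributes $A_j^\beta(t)$. Writing $A=A_j^\beta$ and $\Sigma=\Sigma_j^\beta$, we obtain
\begin{align}
W_j={}&A(\tfrac\beta2)^2+2\int\Sigma(x+y)A(\tfrac\beta2-x)A(\tfrac\beta2-y)\,dx\,dy\label{W}\\
&+\int\Sigma(x+y)\Sigma(x'+y')A(\tfrac\beta2-y-x')A(\tfrac\beta2-y'-x)\,dx\,dy\,dx'dy'.\nonumber
\end{align}
The three terms correspond to zero, one and two covered points. The variables are positive, and all arguments of $A$ and $\Sigma$ in the integrals lie in $(0,\beta/2)$.

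Let $\alpha=\alpha_j$. By Theorems \ref{zero} and \ref{scaling}, Lemma \ref{bath} and \eqref{Sigma}, for $0<s\le1/2$ we have
$$
\beta^{1-\alpha}A(\beta s)\to a_jS(s)^{\alpha-1},\qquad\beta^{1+\alpha}\Sigma(\beta s)\to b_jS(s)^{-1-\alpha}.
$$
By Remark \ref{rem:zero}(2), for large $\beta$ the left hand sides are bounded by a constant times their limits, uniformly in $s\in(0,1/2]$.

Rescale all variables in \eqref{W} by $\beta$. The first term is $O(\beta^{2\alpha-2})$. The second is at most
$$
C\beta^{\alpha-1}\int_{x,y>0,\ x+y<1/2}(x+y)^{-1-\alpha}(\tfrac12-x)^{\alpha-1}(\tfrac12-y)^{\alpha-1}\,dx\,dy,
$$
and this integral is finite. Thus both tend to zero. In the third term the powers of $\beta$ cancel, and dominated convergence applies because $I(\alpha)<\infty$. By \eqref{Sigma} and Lemma \ref{integral},
$$
\lim_{\beta\to\infty}W_j=(a_jb_j)^2I(\alpha_j)=\frac{\sin\pi\alpha_j}\pi-\alpha_j\cos\pi\alpha_j.
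$$
Finally, $n_1\alpha_1=n_2\alpha_2$ and $\cos\pi\alpha_1=-\cos\pi\alpha_2$. Hence the cosines cancel in $n_1W_1+n_2W_2$, and the limit is $g$.
\end{proof}

Equivalently, the free energy at temperature $T=1/\beta$ is $E_0-T\log g+o(T)$. For the Hamiltonian of Section 2 this gives the Affleck--Ludwig formula.

\begin{cor}
Fix $e_1,e_2$, a measure $\rho$ as in Theorem \ref{entropy}, and the ratio $N/K$. Let $E_0$ be the threshold for $n_1=N/M$, $n_2=K/M$. If $M\to\infty$ and $\beta\to\infty$ in such a way that $\beta^2/\log M\to0$, then
$$
\frac{\mathcal Z_{N,K}(\beta)}{g_{N,K}\,e^{-\beta E_0}}\longrightarrow1.
$$
\end{cor}

\begin{proof}
The error in Proposition \ref{largeN} tends to zero even after multiplication by $e^{\beta E_0}$. By Theorem \ref{entropy}, $e^{\beta E_0}\mathcal Z_{N,K}(\beta)/M\to\pi^{-1}\sin\pi n_1$. By \eqref{AL}, this is also the limit of $g_{N,K}/M$.
\end{proof}

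In the NCA, the impurity Green function and the spin and channel correlation functions are defined by
$$
G^\beta(t)=\frac{A_1^\beta(t)A_2^\beta(\beta-t)}{Z_\beta},\qquad\chi_j^\beta(t)=\frac{A_j^\beta(t)A_j^\beta(\beta-t)}{Z_\beta}.
$$
Their normalization involves $Z_\beta$, so their amplitudes require Theorem \ref{entropy} as well as the scaling form.

\begin{cor}\label{green}
As $\beta\to\infty$, uniformly for $s$ in compact subsets of $(0,1)$,
$$
\beta G^\beta(\beta s)\to\frac1{\gamma(n_1+n_2)^2}\cdot\frac\pi{\sin\pi s},\qquad
\beta^{2\alpha_{j'}}\chi_j^\beta(\beta s)\to\frac{a_j^2}g\left(\frac\pi{\sin\pi s}\right)^{2\alpha_{j'}}.
$$
\end{cor}

\begin{proof}
Combine Theorems \ref{zero}, \ref{scaling} and \ref{entropy}. Note that $S(1-s)=S(s)$ and $a_1a_2/g=\gamma^{-1}(n_1+n_2)^{-2}$.
\end{proof}

\begin{remark}
{\rm\
\begin{enumerate}
\item The exponents in Corollary \ref{green} are $2N/(N+K)$ and $2K/(N+K)$, in agreement with \cite{CR,PGKS}. For $(n_1,n_2)=(N,1)$, the amplitude of $G^\beta$ agrees with the spectral density at the Fermi level found in \cite{MH} for a flat band at zero temperature.
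\item When the NCA is used as an approximation at fixed $N$ and $K$, one takes $n_1=N$ and $n_2=K$. Theorem \ref{entropy} then says that it replaces the denominator $\sin(\pi/M)$ of \eqref{AL} by $\pi/M$, for every metallic band and every coupling. For $N=K=2$ it gives $4/\pi$ instead of $\sqrt2$. For $K=1$ it gives $g<1$, so the residual entropy of the single channel NCA is always negative.
\end{enumerate}
}
\end{remark}

\end{document}
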